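\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bt}{\mathbf t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Mock modularity with all twisted sectors]{Mock modularity of the open Gromov-Witten potential of $\PP^1_{2,3,6}$ with all twisted sectors}
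\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bringmann, Kaszian, and Rolen showed that the coefficient $c_Z$ of the open Gromov-Witten potential of $\PP^1_{2,3,6}$, a count of planar hexagons, is mock modular of higher depth. We extend this to the bulk-deformed potential, defined as a count of convex polygons with cone points, which depends on all eight twisted sectors. One explicit formula completes all of its coefficients at once. We determine their transformation law under $\mathrm{SL}_2(\Z)$, their weights, and the exact depths of their completions, which go up to nine. The proof identifies the potential with a sum of indefinite theta functions over nef cones of del Pezzo surfaces.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The open Gromov-Witten potential of an elliptic orbifold, introduced by Cho, Hong, and Lau \cite{CHL}, counts polygons bounded by the Seidel Lagrangian. For $\PP^1_{2,3,6}$ it was computed in \cite{CHKL} and has the shape ($q:=e^{2\pi i\tau}$, $v:=\im\tau>0$)
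\[
W_q=q^{\frac18}X^2-q^{\frac1{48}}XYZ+c_YY^3+c_{YZ2}Y^2Z^2+c_{YZ4}YZ^4+c_ZZ^6 .
\]
Lau and Zhou \cite{LZ} proved modularity for the other elliptic orbifolds and left this one open. Completions of $c_{YZ2}$ and $c_{YZ4}$ were found by Bringmann, Rolen, and Zwegers \cite{BRZ}, and the last coefficient was treated in \cite{BKR}.

\begin{theorem*}[Bringmann, Kaszian, Rolen]
The series $c_Z$ has a modular completion and is mock modular of higher depth.
\end{theorem*}

Their proof splits $c_Z$ into three pieces and does not write out the transformation law; see also \cite{Kas}. Using the theory of indefinite theta functions \cite{Zw,ABMP,Na,FK}, Bringmann, Kaszian, and Zhou \cite{BKZ1,BKZ2} went on to convex planar $N$-gons. Under rationality conditions, their counting functions are combinations of mock modular forms of weight at most $\frac N2-1$ and depth at most $N-3$.

All of these results concern planar polygons. Orbifold Gromov-Witten theory also allows insertions from the twisted sectors. With these, the closed potentials are still quasimodular \cite{MR}. The deformed open potential was studied by Amorim, Cho, Hong, and Lau \cite{ACHL}. Its discs have cone points and no longer lie in the plane.

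\begin{question*}
Does mock modularity persist when the twisted sectors are turned on? If so, how does the whole potential transform?
\end{question*}

We first define the count. Let $G$ be the group of orientation-preserving isometries of $\C$ which preserve $\Lambda:=\Z[e^{\frac{\pi i}3}]$, so that $\PP^1_{2,3,6}=\C/G$. Set $\nu_j(\omega):=\frac2{\sqrt3}\im(e^{-\frac{\pi ij}3}\omega)$. Pulled straight, the Seidel Lagrangian lifts to the lines $\nu_j\in\frac12+\Z$.

An \emph{orbi-polygon} is an oriented flat disc $P$, with finitely many interior cone points of angle less than $2\pi$, together with a map to $\C/G$. Away from the cone points, the map must lift locally to orientation-preserving isometric embeddings into $\C$. The boundary must lie on the above lines and have only convex corners, if any. We write $\ell(P)$ for the perimeter and $A(P)$ for the area, the latter scaled so that $\C/\Lambda$ has area $1$.

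The twisted sectors give \emph{bulk variables} $\bt:=(t_1,\dots,t_5,s_2,s_3,s_4)$. Let $\operatorname{wt}(P)$ be the product of the following weights. A corner of exterior angle $\frac\pi3$ or $\frac{2\pi}3$ has weight $z$ or $y$, respectively. A cone point of angle deficit $\frac{j\pi}3$ over the orbifold point of order $6$ has weight
\begin{equation}\label{beta}
\beta_j:=\sum_{k\ge1}\frac{(1-\frac j6)^{k-1}}{k!}\sum_{j_1+\dots+j_k=j}t_{j_1}\cdots t_{j_k}.
\end{equation}
The same rule gives the weights $s_2$ and $s_4+\frac16s_2^2$ over the point of order $3$, and $s_3$ over the point of order $2$. This is how twisted sectors enter the Hurwitz description of closed invariants; compare Rossi's orbifold caps \cite{Ro}. The \emph{bulk-deformed potential} is
\begin{equation}\label{Wdef}
W(y,z,\bt;\tau):=-\frac14(yz+s_3)^2+\sum_P\frac{2\ell(P)e^{\pi i\ell(P)}}{|\Aut P|}\operatorname{wt}(P)\,q^{A(P)}=:\sum_\fm c_\fm(\tau)\,\fm .
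\end{equation}
By Gauss-Bonnet, $\fm$ runs over the monomials of degree $6$, where $z,y,t_j,s_j$ have degrees $1,2,j,j$. The first term comes from completing the square in $X$. Indeed, we check in Section 4 that
\begin{equation}\label{small}
W_q=\left(q^{\frac1{16}}X-\tfrac12q^{-\frac1{24}}YZ\right)^2+W\left(iq^{\frac1{48}}Y,iq^{-\frac1{16}}Z,0;\tau\right),\qquad\text{so}\quad c_{z^6}=-q^{\frac38}c_Z .
\end{equation}

With $E(x):=2\int_0^xe^{-\pi u^2}du$, let $R_1,R_2,R_3$ be the sums
\[
\frac12\sum_k\left(E\big(k\sqrt{2\delta v}\big)-\sgn(k)\right)e^{-\pi i\delta k}q^{-\frac{\delta k^2}2}
\]
for $\delta=1$ and $k\in\frac12+\Z$, for $\delta=3$ and $k\in\frac12+\Z$, and for $\delta=3$ and $k\in\pm\frac16+\Z$, respectively. Define
\begin{gather*}
Q(\bt):=t_1t_5+t_2t_4+\tfrac12t_3^2+2s_2s_4+\tfrac32s_3^2,\\
\wh W(y,z,\bt;\tau):=W\left(y+R_1z^2+R_1^2t_1z+\tfrac13R_1^3t_1^2+R_2t_2+R_3s_2,\ z+R_1t_1,\ \bt;\tau\right)+\frac{Q(\bt)}{4\pi v}.
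\end{gather*}
Let $\rho_T$ fix each $t_j$ and multiply $s_j$ by $e^{\frac{\pi ij}3}$. Let $\rho_S$ be the involution which fixes $t_1,t_5$ and sends
\[
(t_j,s_j)\mapsto\tfrac1{\sqrt3}(t_j+2s_j,\,t_j-s_j)\quad(j=2,4),\qquad(t_3,s_3)\mapsto\tfrac12(t_3+3s_3,\,t_3-s_3).
\]
Both maps preserve $Q$.

\begin{theorem}\label{main}
We have
\begin{align*}
\wh W(y,z,\bt;\tau+1)&=\wh W\left(e^{\frac{3\pi i}4}y,\,e^{\frac{\pi i}4}z,\,\rho_T\bt;\tau\right),\\
\wh W\left(y,z,\bt;-\tfrac1\tau\right)&=-\wh W\left(-\sqrt{-i\tau}\,y,\,\sqrt{-i\tau}\,z,\,i\tau\rho_S\bt;\tau\right).
\end{align*}
\end{theorem}

We use the notion of depth due to Zagier and Zwegers (see \cite{BKZ2}). A function which transforms like a modular form has depth $0$ if it is holomorphic. It has depth at most $r$ if its $\overline\tau$-derivative is a finite sum of terms $v^\kappa\overline gf$, with $\kappa\in\frac12\Z$, $g$ a holomorphic modular form, and $f$ of depth at most $r-1$. Set
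\[
\cD:=t_1\partial_z+z^2\partial_y .
\]

\begin{theorem}\label{second}
\begin{enumerate}
\item Let $\fm$ be the product of $y^az^b$ and $N$ bulk variables. Then $c_\fm$ is a mock modular form of weight $\frac{a+b}2+N$. Its completion, the coefficient $\wh c_\fm$ of $\wh W$, has depth exactly
\[
r(\fm):=\begin{cases}a+b+2N-4&\text{if $t_3$ or $s_3$ has exponent $1$ in $\fm$},\\ a+b+2N-3&\text{otherwise.}\end{cases}
\]
\item There are mock modular forms $h_1,h_2,h_3$ of weight $\frac12$, with completions $h_j+R_j$, such that
\[
W=e^{h_1\cD+(h_2t_2+h_3s_2)\partial_y}W^\circ-\tfrac1{12}E_2Q .
\]
Here $E_2$ is the Eisenstein series of weight $2$, and $W^\circ$ has weakly holomorphic coefficients and obeys the laws of Theorem \ref{main}.
\end{enumerate}
\end{theorem}

Thus $c_Z$ is the case $N=0$ of the family $c_{z^{6-N}t_1^N}$, which has weight $3+\frac N2$ and depth $3+N$.

\begin{remark}
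We take \eqref{Wdef} as the definition of the deformed potential, and we do not prove a comparison with the Kuranishi construction of \cite{ACHL}. Mock modularity itself does not depend on the choice \eqref{beta}. That substitution is invertible, so the part of the sum in \eqref{Wdef} with prescribed corners and cone points gives a linear combination of the $c_\fm$ and $1$.
\end{remark}

The key step is Theorem \ref{nef}, which rewrites the polygon count as a sum over ample classes on del Pezzo surfaces. Its proof compares the shrinking of a polygon, as in the straight skeleton \cite{AAAG}, with classical adjunction. The idea that flat cone surfaces are points of Lorentzian lattices is Thurston's \cite{Th}, and Engel and Smillie \cite{ES} used it to prove modularity for closed spheres. Theta functions of such Picard lattices and their blow-ups go back to G\"ottsche and Zagier \cite{GZ}.

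Section 2 extends Vign\'eras' criterion to the kernels we need and describes the relevant cones. Section 3 completes these cones using products of error functions. In Section 4 we count orbi-polygons, and in Section 5 we prove the two theorems.

\section{Indefinite theta functions}

\subsection{Vign\'eras' theorem for bounded kernels}
Let $L$ be an integral lattice of signature $(1,n)$ with dual $L^*$, let $V:=L\otimes\R$, and let $p\in L$ and $d:=p^2$. For $f:V\to\C$, $\mu\in L^*/L$, and $\mathbf w\in V\otimes\C$, define
\[
\Theta_\mu(\mathbf w;\tau):=\sum_{x\in\frac p2+\mu+L}f\left(\sqrt v\left(x+\tfrac{\im\mathbf w}v\right)\right)q^{\frac{x^2}2}e^{2\pi i(\mathbf w+\frac p2)\cdot x}.
\]
With $\mathcal E$ the Euler operator and $\Delta$ the Laplacian of the form $x^2$, Vign\'eras' equation is
\begin{equation}\label{vig}
\left(\mathcal E-\tfrac1{4\pi}\Delta\right)f=0 .
\end{equation}
Suppose that it holds and that $fe^{-\pi x^2}$ is a Schwartz function. She proved \cite{Vi} that $\phi_\tau(x):=f(\sqrt vx)q^{x^2/2}$ then satisfies, for the self-dual measure,
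\[
\int_V\phi_{-1/\tau}(x)e^{2\pi ix\cdot x'}dx=i^n(-i\tau)^{\frac{n+1}2}\phi_\tau(x').
\]
Poisson summation turns this into
\begin{equation}\label{Slaw}
\Theta_\mu\left(\frac{\mathbf w}\tau;-\frac1\tau\right)=\frac{i^{n-d}(-i\tau)^{\frac{n+1}2}}{\sqrt{|L^*/L|}}e^{\frac{\pi i\mathbf w^2}\tau}\sum_{\mu'\in L^*/L}e^{-2\pi i\mu\cdot\mu'}\Theta_{\mu'}(\mathbf w;\tau).
\end{equation}

\begin{lemma}\label{bounded}
Suppose that $g:=fe^{-\pi x^2}$ is bounded and measurable, and that \eqref{vig} holds in the sense of distributions. Then \eqref{Slaw} holds on every open set of $\mathbf w$ on which the series involved have continuous terms and converge absolutely and locally uniformly.
\end{lemma}

\begin{proof}
Equation \eqref{vig} says that $(\Delta-4\pi^2x^2)g=-2\pi(n+1)g$. In coordinates with $x^2=x_0^2-x_1^2-\dots-x_n^2$, products of Hermite functions are eigenfunctions of this operator. Hence the Hermite expansion of $g$ involves only solutions of the same equation. Its partial sums satisfy \eqref{Slaw} and converge to $g$ as tempered distributions.

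Now integrate either side of \eqref{Slaw} against a test function of $\mathbf w=\mathbf a\tau+\mathbf b$. On each side, one of the variables $\mathbf a,\mathbf b$ translates $g$, and integration over the other gives rapid decay in $x$. The result is therefore the pairing of $g$ with a Schwartz function which does not depend on $g$. So the identity passes to the limit.
\end{proof}

\subsection{Nef cones of del Pezzo surfaces}
We refer to \cite[Chapter 8]{Do} for the standard facts used here. Let $S$ be a del Pezzo surface, $p:=-K_S$, and $d:=p^2$. The roots are the classes of square $-2$ orthogonal to $p$. Their Weyl group is the group of all isometries of $\operatorname{Pic}S$ fixing $p$.

A \emph{pair} $\cS=(S,\Sigma)$ consists of $S$ and a parabolic root subsystem $\Sigma$ whose components have type $\mathsf A_2$, $\mathsf D_4$, $\mathsf E_6$, or $\mathsf E_8$. We consider pairs up to isometries preserving $p$ and $\Sigma$. Let $\Aut\cS$ be the stabilizer of $\Sigma$ in the Weyl group, modulo the Weyl group of $\Sigma$.

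The conjugacy classes of parabolic subsystems and their normalizers are known \cite{Ho}. There is one pair for each $\Sigma$ below and each $1\le d\le d_\Sigma$, except that $d=8$ gives both $\mathbb F_1$ and $\PP^1\times\PP^1$. The third column defines a polynomial $\Pi_\Sigma$.
\[
\begin{array}{c|c|c|l}
\Sigma&d_\Sigma&\Pi_\Sigma&|\Aut\cS|\text{ for }d=d_\Sigma,\dots,1\\ \hline
\emptyset&9&y^3/3&1,\ (1\text{ and }2),\ 2,\ 12,\ 120,\ 1920,\ 51840,\ 2903040,\ 696729600\\
\mathsf A_2&6&y^2&2,\ 2,\ 8,\ 72,\ 1440,\ 103680\\
2\mathsf A_2&3&2y&12,\ 24,\ 288\\
\mathsf D_4&4&2yz&2,\ 6,\ 48,\ 1152\\
\mathsf D_4+\mathsf A_2&1&2z&12\\
\mathsf E_6&3&y&1,\ 2,\ 12\\
\mathsf E_8&1&z&1
\end{array}
\]

Let $V:=\Sigma^\perp\subset\operatorname{Pic}S\otimes\R$ and $L:=V\cap\operatorname{Pic}S$, and let $\cC$ be the cone of nef classes in $V$. Its interior $\cC^\circ$ consists of the ample classes. The signature is $(1,n)$, where $n+d=9-\operatorname{rk}\Sigma$ is odd.

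An \emph{exceptional class} $\ve$ is the sum of $\delta$ disjoint lines which form one orbit of the Weyl group of $\Sigma$. Thus $\ve\cdot p=-\ve^2=\delta$. A \emph{conic class} is a class $\varphi\in V$ of the fibres of a conic bundle, so $\varphi^2=0$ and $\varphi\cdot p=2$. The letter $I$ always denotes a set of mutually orthogonal exceptional classes.

\begin{lemma}\label{faces}
\begin{enumerate}
\item We have $\delta\in\{1,3\}$. Contracting $I$ gives a pair $\cS_I$, in which $\Sigma$ loses one $\mathsf A_2$ for each $\ve\in I$ with $\delta=3$. Moreover $L=L_I\oplus\bigoplus_{\ve\in I}\Z\ve$ and $p=p_I-\sum_{\ve\in I}\ve$.
\item The nonzero faces of $\cC$ are the cones $\cC_I$ and the rays spanned by conic classes.
\item The exceptional classes orthogonal to a conic class $\varphi$ form $n-1$ mutually orthogonal couples $\{\ve,\delta\varphi-\ve\}$. The pairs with $n=1$ and a conic class are $\mathbb F_1$, $\PP^1\times\PP^1$, and $(d,\Sigma)=(4,\mathsf D_4)$.
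\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $l$ be a line of the orbit and $r\in\Sigma$ with $r\cdot l\ne0$. The reflected line $l'=l+(r\cdot l)r$ satisfies $0=l\cdot l'=(r\cdot l)^2-1$, so $r=\pm(l-l')$. The roots of $\Sigma$ not orthogonal to all lines of the orbit thus form a component $\mathsf A_{\delta-1}$. This forces $\delta\in\{1,3\}$, and the rest follows.

(2) A nef class of square zero is a multiple of the fibre of a conic bundle. If $x\in\cC$ has $x^2>0$, then the lines orthogonal to $x$ are disjoint by the Hodge index theorem. They are permuted by the Weyl group of $\Sigma$, and $x$ is ample on their contraction.

(3) The lines orthogonal to $\varphi$ are the components of the $8-d$ singular fibres, and $\Sigma$ lies in the corresponding system $\mathsf D_{8-d}$. A component $\mathsf A_2$ splits the six lines of three fibres into two orbits of disjoint lines. A component $\mathsf D_4$ is transitive on the eight lines of four fibres. So the number of couples is $8-d-\operatorname{rk}\Sigma=n-1$. It vanishes only in the cases listed.
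\end{proof}

Since $\operatorname{Pic}S$ is unimodular, $L^*/L$ is the discriminant group of $\Sigma$. Attach the indices $j=2,3,4,5$ to $\mathsf A_2,\mathsf D_4,\mathsf E_6,\mathsf E_8$, whose discriminant groups have orders $3,4,3,1$. For $\mu\in L^*/L$, let $\chi_\mu(\bt)$ be the product over the components of $\Sigma$ of $t_j$ if $\mu$ vanishes there, and of $s_j$ otherwise. Orthogonality of characters gives
\begin{equation}\label{fourier}
|L^*/L|^{-\frac12}\sum_\mu e^{-2\pi i\mu\cdot\mu'}\chi_\mu(\bt)=\chi_{\mu'}(\rho_S\bt).
\end{equation}
Finally, put $\Pi_\cS:=\cD^{d_\Sigma-d}\Pi_\Sigma$. In the notation of Theorem \ref{second}, every monomial of $\Pi_\cS\chi_\mu$ satisfies
\begin{equation}\label{degrees}
3a+b=d,\qquad a+b+2N=n+3 .
\end{equation}
For $d=d_\Sigma$ this is read off from the table, and $\cD$ changes the left-hand sides by $-1$ and $+1$.

\section{Products of error functions}

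\subsection{The completed kernel}
The walls of $\cC$ meet at right angles, so the classical error function suffices. Write $[\,\cdot\,]$ for the indicator of a condition, and let $f_\cS(x):=[x\in\cC]+(-1)^n[-x\in\cC]$. We claim that, away from the hyperplanes of the facets,
\begin{equation}\label{clique}
f_\cS(x)=\sum_J\prod_{c\in J}\big(-[x\cdot c<0]\big),
\end{equation}
where $J$ runs over all sets of mutually orthogonal exceptional or conic classes.

Indeed, the Brianchon-Gram relation says that $[x\in\cC]$ is the sum of $(-1)^{\operatorname{codim}F}$ over those faces $F$ for which $x$ is on the negative side of every facet containing $F$. The zero face gives $(-1)^{n+1}[-x\in\cC]$, and $\cC_I$ gives the term $J=I$. By Lemma \ref{faces} (3), the ray of $\varphi$ gives
\[
-[x\cdot\varphi<0]\prod_{\{\ve,\ve'\}}\big(1-[x\cdot\ve<0]-[x\cdot\ve'<0]\big),
\]
with the product over the $n-1$ couples. This is the sum of the terms with $\varphi\in J$, which proves \eqref{clique}.

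Define $\wh f_\cS$ by replacing each $[x\cdot\ve<0]$ in \eqref{clique} by $\frac12(1-E(\sqrt{2/\delta}\,x\cdot\ve))$, leaving the conic factors unchanged. Given $I$, we write $x=x_I-\sum_{\ve\in I}k_\ve\ve$ with $x_I\in V_I$ and $k_\ve=x\cdot\ve/\delta$. Expanding the products and applying \eqref{clique} to $\cS_I$ gives
\begin{equation}\label{taylor}
\wh f_\cS(x)=\sum_If_{\cS_I}(x_I)\prod_{\ve\in I}\frac12\left(E\big(\sqrt{2\delta}\,k_\ve\big)-\sgn(k_\ve)\right).
\end{equation}
For $x\in\frac p2+L^*$ we have
\begin{equation}\label{values}
k_\ve\in\tfrac12+\tfrac1\delta\Z\subset\tfrac16+\tfrac13\Z,\qquad x\cdot\varphi\in\Z .
\end{equation}

\begin{proposition}\label{complete}
For $f=\wh f_\cS$, the law \eqref{Slaw} holds at $\mathbf w=(\alpha\tau-\alpha')p$ for all $0<\alpha,\alpha'<\frac16$.
\end{proposition}

\begin{proof}
Each factor in the definition of $\wh f_\cS$ solves \eqref{vig}. For the step function $[x\cdot\varphi<0]$ this holds as a distribution, because $\varphi^2=0$. The products are solutions since the classes in $J$ are orthogonal.

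From $|E(u)-\sgn(u)|\le e^{-\pi u^2}$ and \eqref{taylor} we get
\[
\big|\wh f_\cS(x)\big|e^{-\pi x^2}\le\sum_I[\pm x_I\in\cC_I]\exp\Big(-\pi x_I^2-\pi\sum_{\ve\in I}\delta k_\ve^2\Big),
\]
which is bounded. By \eqref{values}, near the given $\mathbf w$ all arguments of $\wh f_\cS$ in \eqref{Slaw} stay a fixed distance from the hyperplanes $\ve^\perp$ and $\varphi^\perp$. So the terms are continuous.

For convergence, write $\pm x_I=\sum\lambda_jg_j$ with $\lambda_j\ge0$, where the $g_j$ generate the edges of $\cC_I$. Then $x_I^2=\sum\lambda_j|x_I\cdot g_j|$. Here $|x_I\cdot g_j|\gg\|x_I\|$ if $g_j^2>0$, and $|x_I\cdot g_j|\gg1$ if $g_j$ is a conic class. Hence the terms decay exponentially, and Lemma \ref{bounded} applies.
\end{proof}

\subsection{Summing over all pairs}
From now on $w\in\C$, $\alpha:=\im(w)/v$, and
\[
\zeta^k:=e^{2\pi i(w+\frac12)k},\qquad\theta_k:=q^{\frac{k^2}2}\zeta^k .
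\]
We write $F\equiv F'$ if $F-F'$ does not involve $y$ and $z$. Define commuting operators
\[
\xi_k^{(1)}:=\theta_k^{-1}\cD,\quad\xi_k^{(3)}:=\theta_k^{-3}t_2\partial_y\quad\left(k\in\tfrac12+\Z\right),\qquad\xi_k^{(3)}:=\theta_k^{-3}s_2\partial_y\quad\left(k\in\pm\tfrac16+\Z\right).
\]
All other $\xi_k^{(\delta)}$ are zero, and $\xi_k:=\xi_k^{(1)}+\xi_k^{(3)}$. For a family $g=(g_\cS)$ of $\Aut\cS$-invariant functions, set
\[
\cZ[g]:=\sum_\cS\frac{\Pi_\cS}{|\Aut\cS|}\sum_{\mu\in L^*/L}\chi_\mu\sum_{x\in\frac p2+\mu+L}g_\cS(x)\,q^{\frac{x^2}2}\zeta^{p\cdot x}.
\]

\begin{lemma}\label{blowup}
Let $g'_\cS(x)=\sum_Ig_{\cS_I}(x_I)\prod_{\ve\in I}m_\delta(k_\ve)$ for functions $m_1,m_3$ on $\R$. If the sums converge absolutely, then
\[
\cZ[g']\equiv\exp\Big(\sum_{k,\delta}m_\delta(k)\xi_k^{(\delta)}\Big)\cZ[g].
\]
\end{lemma}

\begin{proof}
Consider the $(\cS,I)$ for which $I$ has $i_1$ classes with $\delta=1$ and $i_3$ with $\delta=3$. Up to isomorphism, they correspond to the pairs $\cS_I$ of degree greater than $i_1+3i_3$. The stabilizer of $I$ in $\Aut\cS$ has order $i_1!\,i_3!\,|\Aut\cS_I|$, and the table gives $\Pi_\cS=\cD^{i_1}\partial_y^{i_3}\Pi_{\cS_I}$. For the remaining pairs, this derivative is free of $y$ and $z$ by \eqref{degrees}.

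By Lemma \ref{faces} (1) the sum over $x$ factors. Each $\ve$ contributes $m_\delta(k)\theta_k^{-\delta}$ for $k\in\frac12+\frac1\delta\Z$. If $\delta=3$, there is an additional factor, equal to $t_2$ for $k\in\frac12+\Z$ and to $s_2$ otherwise. Summing over $i_1$ and $i_3$ gives the exponential.
\end{proof}

\section{The potential as a sum of indefinite theta functions}

In this section we compute $\Phi(w):=\sum_P|\Aut P|^{-1}\operatorname{wt}(P)\,q^{A(P)}\zeta^{\ell(P)}$.

\subsection{Shrinking a polygon}
Define $K_m$ by $\sum_mK_mu^m=-\log(1-zu-yu^2)$. Put $\beta_0:=1$, $\cD_+:=\cD+t_2\partial_y$, and
\[
K:=\sum_{j=0}^5\beta_jK_{6-j},\qquad B:=2yz+z^3+\beta_1(y+z^2)+\beta_2z+\beta_3 .
\]
The operator $e^{\lambda\cD}$ is the substitution
\begin{equation}\label{flow}
y\mapsto y+\lambda z^2+\lambda^2t_1z+\tfrac13\lambda^3t_1^2,\qquad z\mapsto z+\lambda t_1 .
\end{equation}
Since $\beta_2=t_2+\frac13t_1^2$ and $\beta_3=t_3+\frac12t_1t_2+\frac1{24}t_1^3$, we find that
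\begin{equation}\label{B}
B=e^{\frac12\cD_+}(2yz+t_3).
\end{equation}
For $T\in\R$, let $C_T:=D_T(\zeta q^T;\theta_T^3y,\theta_Tz)$, where
\[
D_T(u;y,z):=\begin{cases}
K+\dfrac{\frac12(B^2+s_3^2)u^2+Bs_3u}{1-u^2}&\text{if }T\in\frac12+\Z,\\[2mm]
\frac13y^3+\frac12s_2y^2+\left(s_4+\frac16s_2^2\right)y&\text{if }T\in\pm\frac16+\Z,\\[1mm]
\frac12y^2z^2+s_3yz+(yz+s_3)^2\dfrac u{1-u}&\text{if }T\in\Z,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{proposition}\label{peel}
The series $\Phi$ converges absolutely for $\alpha>-\frac12$, and
\begin{equation}\label{Phi}
\Phi=\sum_{T>0}\exp\Big(\sum_{0<k<T}\xi_k\Big)C_T .
\end{equation}
The right-hand side is meromorphic on $\C$.
\end{proposition}

\begin{proof}
Let $P_T$ be the set of points of $P$ at distance at least $\frac{\sqrt3}2T$ from $\partial P$, and let $o$ be at exactly this distance. A shortest path from $o$ to $\partial P$ runs through no further cone point and meets a side at a right angle. In a local lift, it therefore follows the gradient of some $\nu_j$ with $\nu_j(o)\in h+\Z$, where $h:=\frac12-T$. We call such directions \emph{admissible}.

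Near $o$, the set $P_T$ consists of the rays which make an angle of at least $\frac\pi2$ with every shortest path. As the total angle at $o$ is at most $2\pi$, this is a convex sector, a segment, or $o$ alone. Hence, as $T$ grows, $P_T$ remains a convex polygonal disc until it collapses to a point or a segment, the \emph{core} of $P$.

We rebuild $P$ from its core. Let $o$ be a corner of $P_T$ of exterior angle $\frac{m\pi}3$, or an end of the core, in which case $m=3$. Let $\frac{j\pi}3\ge0$ be the deficit of $P$ at $o$. The outer normals of the adjacent sides enclose the angle $\frac{(m-j)\pi}3$. The shortest paths cut it into angles $\frac\pi3$ and $\frac{2\pi}3$, which become $z$-corners and $y$-corners when $T$ decreases. If the core is a point, the same applies to the full angle at $o$. Conversely, every such choice of deficits and admissible directions is realized in exactly one way, by attaching a rectangle along each side and a kite in each angle. So $P$ is equivalent to its core together with these choices.

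To list the choices, we use $\nu_{j+1}=\nu_j+\nu_{j+2}$. Modulo $1$, the six values $\nu_j$ are
\[
(h,h,0,-h,-h,0)\text{ at a $z$-corner},\qquad(h,2h,h,-h,-2h,-h)\text{ at a $y$-corner}.
\]
If $T\in\frac12+\Z$, every corner lies over the point of order $6$ and all directions are admissible. The choices give
\[
z\mapsto z+\beta_1,\qquad y\mapsto y+z^2+\beta_1z+\beta_2,
\]
which is $e^{\cD_+}$. If $T\in\pm\frac16+\Z$, every $y$-corner lies over the point of order $3$, where every second direction is admissible. This gives $y\mapsto y+s_2$. In all other cases a corner offers no choice.

The same lists show that a point core, and each end of a segment core, lies over an orbifold point. A segment needs two opposite admissible directions, and hence $2T\in\Z$. We count the cores with their choices and automorphisms, recording a length $\frac m2$ by $u^m$.
\begin{itemize}
\item Let $T\in\frac12+\Z$. A point core has order $6$. Since $K_m$ counts the cyclic words in $y,z$ of degree $m$ with their automorphisms, these cores give $K$. A segment lies on a line along which points of orders $6$ and $2$ alternate at distance $\frac12$. An end has weight $B$ at the former and $s_3$ at the latter.
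\item Let $T\in\pm\frac16+\Z$. The core is a point of order $3$, surrounded by three, two, or one $y$-corners.
\item Let $T\in\Z$. A point core has order $2$ and gives $\frac12y^2z^2+s_3yz$. There is one $G$-orbit of segments of each length $\frac m2$ if $m$ is odd, and there are two with stabilizer of order $2$ if $m$ is even. Each end has weight $yz+s_3$.
\end{itemize}
In each case the total is $D_T$.

The perimeter of $P_T$ is continuous in $T$. It decreases at rate $1$ for each $z$-corner and at rate $3$ for each $y$-corner, and its integral is $A(P)$. So a corner which exists between $T_1$ and $T_2>T_1$ contributes $\theta_{T_2}/\theta_{T_1}$, respectively its cube, to $q^A\zeta^\ell$. A core of length $\frac m2$ contributes $(\zeta q^T)^m$. This proves \eqref{Phi}.

Finally, the exponential in \eqref{Phi} turns $\theta_Tz$ and $\theta_T^3y$ into sums of $O(T^3)$ terms, whose coefficients are products of quotients $\theta_T/\theta_k$ with $0\le k\le T-\frac16$. These quotients and $\zeta q^T$ decay exponentially in $T$, locally uniformly in $w$. Since $D_T(0;0,0)=0$, the claims on convergence follow.
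\end{proof}

\subsection{Comparison with adjunction}
For $T\ge0$, let $\kappa_T$ be the indicator of the set consisting of $Tp$ and all $Tp+\lambda\varphi$, with $\lambda>0$ and $\varphi$ a conic class.

\begin{lemma}\label{cores}
If $|\zeta q^T|<1$, then $\cZ[\kappa_T]\equiv C_T$.
\end{lemma}

\begin{proof}
For $x=Tp+\lambda\varphi$ we have $q^{x^2/2}\zeta^{p\cdot x}=\theta_T^du^{2\lambda}$ with $u=\zeta q^T$. By \eqref{degrees}, the factor $\theta_T^d$ accounts for the rescaling of $y$ and $z$ in $C_T$. We drop it and compare with $D_T$.

First take $x=Tp$ with $T\in\frac12+\Z$. Every pair contributes, and we need
\begin{equation}\label{K}
K=\sum_\cS\frac{\Pi_\cS\,\chi_0}{|\Aut\cS|}.
\end{equation}
Write $t=t_1$. Expanding $K$ with \eqref{beta} and sorting by decreasing $3a+b$, we find the following coefficients of the monomials in $t_2,\dots,t_5$:
\begin{align*}
1:&\quad\tfrac{y^3}3,\ \ \tfrac{3y^2z^2}2,\ \ yz^4+ty^2z,\ \ \tfrac{z^6}6+tyz^3+\tfrac{t^2y^2}6,\ \ \tfrac{tz^5}5+\tfrac{t^2yz^2}3,\\
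&\qquad\tfrac{t^2z^4}{12}+\tfrac{t^3yz}{24},\ \ \tfrac{t^3z^3}{72}+\tfrac{t^4y}{648},\ \ \tfrac{t^4z^2}{1296},\ \ \tfrac{t^5z}{155520};\\
t_2:&\quad\tfrac{y^2}2,\ \ yz^2,\ \ \tfrac{z^4}4+\tfrac{tyz}2,\ \ \tfrac{tz^3}6+\tfrac{t^2y}{18},\ \ \tfrac{t^2z^2}{36},\ \ \tfrac{t^3z}{1296};\\
t_2^2:&\quad\tfrac y6,\ \ \tfrac{z^2}{12},\ \ \tfrac{tz}{72};\qquad\quad t_3:\quad yz,\ \ \tfrac{z^3+ty}3,\ \ \tfrac{tz^2}6,\ \ \tfrac{t^2z}{72};\\
t_2t_3:&\quad\tfrac z6;\qquad\quad t_4:\quad y,\ \ \tfrac{z^2}2,\ \ \tfrac{tz}6;\qquad\quad t_5:\quad z .
\end{align*}
These are the polynomials $\Pi_\Sigma,\cD\Pi_\Sigma,\cD^2\Pi_\Sigma,\dots$ divided by the entries of the table. The factor $\frac32=1+\frac12$ comes from the two surfaces of degree $8$. This proves \eqref{K}.

Next take $x=Tp$ with $T\notin\frac12+\Z$. The condition $(T-\frac12)p\in L^*$ excludes $d=1$ and all pairs for which $V$ contains a line. There remain $\PP^2$, $(6,\mathsf A_2)$, $(3,2\mathsf A_2)$, $(3,\mathsf E_6)$, with $p\cdot L=3\Z$, and $\PP^1\times\PP^1$, $(4,\mathsf D_4)$, with $p\cdot L=2\Z$. The first four give $\frac13y^3+\frac12s_2y^2+\frac16s_2^2y+s_4y$ for $T\in\pm\frac16+\Z$. The last two give $\frac12y^2z^2+s_3yz$ for $T\in\Z$.

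Finally let $\lambda>0$. Then $2T=x\cdot\varphi\in\Z$. By Lemma \ref{faces} (3), there are $2^{n-1}$ sets $I$ orthogonal to $\varphi$ which contract $\cS$ to a pair with $n=1$, and all $k_\ve$ equal $T$. By Lemma \ref{blowup} with $m_\delta(k)=\frac12[k=T]$, it suffices to compute the contribution of the pairs with $n=1$ and then, if $T\in\frac12+\Z$, to apply $e^{\frac12\cD_+}$.

The surface $\mathbb F_1$ has one conic class, and $p=3\varphi+2\ve$. The other two pairs have $L=\Z\varphi_1\oplus\Z\varphi_2$, with $p=2\varphi_1+2\varphi_2$ and $L^*=L$ for $\PP^1\times\PP^1$, and with $p=\varphi_1+\varphi_2$ and $L^*=\frac12L$ for $(4,\mathsf D_4)$. Together they contribute
\[
\frac{(2y^2z^2+2t_3yz)u^2+2s_3yzu}{1-u^2}\quad\left(T\in\tfrac12+\Z\right),\qquad\frac{(y^2z^2+2s_3yz)u}{1-u}\quad(T\in\Z).
\]
By \eqref{B}, we obtain the remaining terms of $D_T$, up to terms free of $y$ and $z$.
\end{proof}

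\begin{theorem}\label{nef}
For $\alpha>-\frac12$ we have $\Phi\equiv\cZ\big[[x\in\cC^\circ]\big]$.
\end{theorem}

\begin{proof}
By Proposition \ref{peel} and Lemmas \ref{blowup} and \ref{cores}, it suffices to show that
\[
[x\in\cC^\circ]=\sum_{T>0}\sum_I\kappa_T(x_I)\prod_{\ve\in I}[0<k_\ve<T].
\]
Let $x$ be ample, and increase $T'$ until $x-T'p$ reaches $\partial\cC$. If it lands in the interior of a face $\cC_{I'}$, then $k_\ve=T'$ for $\ve\in I'$, and we continue with $x_{I'}$ on $\cS_{I'}$. By Lemma \ref{faces} (2), the process ends with a term $(T,I)$ of the sum.

Conversely, let $(T,I)$ give a nonzero term. For $0\le T'<T$ put $I':=\{\ve\in I:k_\ve\le T'\}$. The sum of a nef and an ample class is ample, so descending induction shows that $x_{I'}-T'p_{I'}$ is ample on $\cS_{I'}$. Hence $x$ is ample, and $(T,I)$ is the result of the process.
\end{proof}

\begin{proof}[Proof of \eqref{small}]
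Let $\bt=0$. The coefficient of $z^6$ comes from the blow-up of $\PP^2$ in three points, with $\Pi_\cS/|\Aut\cS|=\frac16z^6$. Let $H$ be the hyperplane class, and write $x=(m+\frac32)H-\sum_{j=1}^3(a_j+\frac12)\ve_j$ and $|a|:=a_1+a_2+a_3$. The Cremona involution changes the sign of $m-|a|$. If $m\ge|a|$, then $x$ is ample exactly when all $a_j\ge0$. Therefore
\[
c_{z^6}=-q^{-\frac14}\sum_{a_1,a_2,a_3\ge0}\bigg(\frac13\sum_{m>|a|}+\frac16\sum_{m=|a|}\bigg)(-1)^{m+|a|}(6m-2|a|+6)\,q^{\binom{m+2}2-\sum_j\binom{a_j+1}2}.
\]
Collecting cyclic permutations of the $a_j$ turns the sum into the series $q^{\frac58}c_Z$ of \cite[Section 4]{BKR}. The same coordinates on the blow-ups in two, one, and no points give $c_{YZ4}$, the first summand of $c_{YZ2}$, and $c_Y$ as listed there. The second summand of $c_{YZ2}$ comes from $\PP^1\times\PP^1$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{second}}

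\subsection{A Jacobi version of the potential}
Define
\begin{gather*}
\Psi(w):=\Phi(w)-\Phi(-w)+\frac12(yz+s_3)^2\,\frac{1+\zeta}{1-\zeta},\\
\Xi:=\frac12\sum_{k,\delta}\left(E\big((k+\alpha)\sqrt{2\delta v}\big)-\sgn(k)\right)\xi_k^{(\delta)},\qquad\wh\Psi:=e^\Xi\Psi .
\end{gather*}
The coefficients of $\Xi$ are instances of Zwegers' function $R$ from \cite{Zw}, and they are real-analytic in $w\in\C$. The function $\Psi$ vanishes at $w=0$, and $\frac1{2\pi i}\Psi'(0)=W$. By \eqref{flow}, we thus have
\begin{equation}\label{deriv}
\wh W=\frac1{2\pi i}\partial_w\wh\Psi(0)+\frac Q{4\pi v}.
\end{equation}
For a function $F(w;y,z,\bt;\tau)$, with $\gamma:=e^{\pi iw^2/\tau}$, put
\[
F^*:=-\tau F\left(\frac w\tau;\frac{-y}{\sqrt{-i\tau}\gamma^3},\frac z{\sqrt{-i\tau}\gamma},\frac{\rho_S\bt}{i\tau};-\frac1\tau\right).
\]

\begin{proposition}\label{modconst}
We have $\wh\Psi^*\equiv\wh\Psi$.
\end{proposition}

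\begin{proof}
Let $0<\alpha<\frac16$ and $x\in\frac p2+L^*$. By \eqref{values} and Lemma \ref{faces} (2),
\[
f_\cS(x+\alpha p)=[x\in\cC^\circ]+\kappa_0(x)+(-1)^n[-x\in\cC^\circ].
\]
For $n=0$ this holds because $x\in(\frac16+\frac13\Z)p$. Now $\chi_{-\mu}=\chi_\mu$, $e^{2\pi ip\cdot x}=(-1)^d$, and $n+d$ is odd. Hence Theorem \ref{nef} and Lemma \ref{cores} give
\[
\cZ[f_\cS(x+\alpha p)]\equiv\Phi(w)+C_0-\Phi(-w)\equiv\Psi .
\]
By \eqref{taylor} and Lemma \ref{blowup}, it follows that
\[
\wh\Psi\equiv\sum_\cS\frac{\Pi_\cS}{|\Aut\cS|}\sum_\mu\chi_\mu\Theta_\mu(wp;\tau),
\]
where $\Theta_\mu$ is formed with $\wh f_\cS$. We apply Proposition \ref{complete} and \eqref{fourier}. By \eqref{degrees}, the automorphy factor of each monomial is
\[
i^{n-d}(-i\tau)^{\frac{n+1}2}\gamma^d=-\tau^{-1}\big(-\sqrt{-i\tau}\gamma^3\big)^a\big(\sqrt{-i\tau}\gamma\big)^b(i\tau)^N .
\]
This proves the claim on an open set of $w$. By real-analyticity it holds everywhere away from the poles.
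\end{proof}

It remains to treat the terms free of $y$ and $z$, which count discs without corners. We use the shifts
\[
\sigma_1F(w;y,z):=F(w+1;-y,-z),\qquad\sigma_\tau F(w;y,z):=F(w+\tau;\theta_1^3y,\theta_1z).
\]
From the definitions,
\begin{equation}\label{shifts}
\sigma_\tau(F^*)=(\sigma_1F)^*,\qquad\sigma_1^{-1}(F^*)=(\sigma_\tau F)^* .
\end{equation}
The operator $\sigma_1$ fixes each $C_T$ and commutes with each $\xi_k^{(\delta)}$, so $\sigma_1\wh\Psi=\wh\Psi$.

\begin{lemma}\label{elliptic}
The difference $Q':=\sigma_\tau\wh\Psi-\wh\Psi$ is a polynomial in $\bt$ alone, and its quadratic part is $Q$.
\end{lemma}

\begin{proof}
By Proposition \ref{modconst} and \eqref{shifts}, we have $Q'\equiv0$. Let
\[
C_T^-(w):=C_{-T}(-w)=D_T\left(\zeta^{-1}q^{-T};-\theta_T^3y,-\theta_Tz\right).
\]
Since $\xi_{-k}(-w)=-\xi_k(w)$, formula \eqref{Phi} gives
\[
\Psi=\sum_{T>0}e^{\sum_{0<k<T}\xi_k}C_T+\tfrac12(C_0-C_0^-)-\sum_{T<0}e^{-\sum_{T<k<0}\xi_k}C_T^- .
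\]
The shift $\sigma_\tau$ raises the index of $C_T$, $C_T^-$, and $\xi_k$ by one, and it turns $\Xi$ into $\Xi+\sum_{0<k<1}\xi_k$. All but finitely many terms cancel, leaving
\[
-Q'=e^\Xi\sum_{0\le T\le1}e^{\sum_{0<k<T}\xi_k}\left(C_T+e^{\xi_T}C_T^-\right),
\]
where the terms $T=0$ and $T=1$ have weight $\frac12$. The bracket equals $-s_3^2$ for $T\in\{0,1\}$ and $-s_2s_4$ for $T\in\{\frac16,\frac56\}$. For $T=\frac12$, note that $e^{\cD_+}(B(-y,-z))=B$ by \eqref{B}. So, up to rescaling $y$ and $z$, the bracket is
\[
K(y,z)+e^{\cD_+}\big(K(-y,-z)\big)-\tfrac12\left(B^2+s_3^2\right).
\]
As $Q'\equiv0$, this polynomial is free of $y$ and $z$. It therefore equals $K(-\beta_2,-t_1)-\frac12(\beta_3^2+s_3^2)$, whose quadratic part is $-t_1t_5-t_2t_4-\frac12(t_3^2+s_3^2)$. Adding the contributions gives the claim.
\end{proof}

\begin{theorem}\label{jacobi}
We have $\wh\Psi^*=\wh\Psi-\frac w\tau Q(\bt)$.
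\end{theorem}

\begin{proof}
The function $\Omega:=\wh\Psi^*-\wh\Psi$ is free of $y$ and $z$. We first show that it is entire. Write $\wh\Psi^*=e^{\Xi^*}\Psi^*$. The substitution defining $F^*$ multiplies $\cD$ and $\partial_y$ by scalars, so $\Xi^*-\Xi=\lambda_1\cD+\lambda_2\partial_y$ with $\lambda_1,\lambda_2$ real-analytic in $w$. Away from the poles,
\[
\partial_{\overline w}\Omega=\big((\partial_{\overline w}\lambda_1)\cD+(\partial_{\overline w}\lambda_2)\partial_y\big)\wh\Psi .
\]
The coefficient of $y^3$ in $\wh\Psi$ is a nonzero theta function. Comparing the coefficients of $y^2z^2$, and then of $y^2$, shows that $\lambda_1$ and $\lambda_2$ are entire. Hence $\Omega=e^{-\Xi}\Omega=e^{\Xi^*-\Xi}\Psi^*-\Psi$ is meromorphic.

The poles of $\Psi$ are simple and lie at the points of order $2$ modulo $\Z+\Z\tau$. Each comes from a single $D_T$, whose residues are multiples of $(B\pm s_3)^2$ or $(yz+s_3)^2$. The same applies to $\Psi^*$. Since our exponentials are ring automorphisms, each residue of $\Omega$ has the form $F_1^2-F_2^2$, with polynomials $F_j$ which are not constant in $y,z$. If $(F_1-F_2)(F_1+F_2)$ were nonzero and free of $y,z$, then so would be both factors, which is impossible. Thus $\Omega$ is entire.

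By \eqref{shifts} and Lemma \ref{elliptic},
\[
\Omega(w+\tau)-\Omega(w)=-Q'(\bt),\qquad\Omega(w+1)-\Omega(w)=\tau Q'\left(\frac{\rho_S\bt}{i\tau}\right).
\]
So $\partial_w\Omega$ is constant. Since $\Omega(0)=0$, we get $\Omega=-\frac w\tau Q'$ and $Q'(\bt)=-\tau^2Q'(\frac{\rho_S\bt}{i\tau})$ for all $\tau$. The last identity forces $Q'$ to be a quadratic form, and thus $Q'=Q$.
\end{proof}

\subsection{The potential and its coefficients}

\begin{proof}[Proof of Theorem \ref{main}]
The shift $\tau\mapsto\tau+1$ multiplies $\theta_k$ by $e^{\frac{\pi i}4}$ for $k\in\frac12+\Z$, multiplies $\theta_k^3$ by $e^{\frac{\pi i}{12}}$ for $k\in\pm\frac16+\Z$, and fixes $\theta_k^4$ for $k\in\Z$. It therefore acts on each $C_T$ and each $\xi_k^{(\delta)}$ as the stated substitution does. This gives the first law.

For the second, differentiate Theorem \ref{jacobi} at $w=0$ and use \eqref{deriv}:
\[
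-\wh W\left(\frac{-y}{\sqrt{-i\tau}},\frac z{\sqrt{-i\tau}},\frac{\rho_S\bt}{i\tau};-\frac1\tau\right)-\wh W(y,z,\bt;\tau)=\left(-\frac1{2\pi i\tau}+\frac{\overline\tau}{4\pi v\tau}-\frac1{4\pi v}\right)Q=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
From \eqref{Phi} and Jacobi's identity we obtain $c_{y^3}=-i\eta^3$, where $\eta$ is Dedekind's function. We also read off that $c_{yt_4}$, $c_{ys_4}$, $c_{zt_5}$, $c_{yzt_3}$, $c_{yzs_3}$ begin with $-3iq^{\frac38}$, $iq^{\frac1{24}}$, $iq^{\frac18}$, $4q^{\frac12}$, $-\frac12$. In particular, these six coefficients are nonzero.

(1) Up to roots of unity, $\rho_S$ and $\rho_T$ come from the Weil representations of $\mathsf A_2$, $\mathsf D_4$, and $\mathsf E_6$. So Theorem \ref{main} shows that $\wh c_\fm$ transforms with weight $\frac{a+b}2+N$ on a congruence subgroup. Termwise differentiation gives $\partial_{\overline\tau}R_j=v^{-\frac12}\overline{g_j}$, where $g_1,g_2,g_3$ are nonzero multiples of $\eta(\tau)^3$, $\eta(3\tau)^3$, and $\eta(\frac\tau3)^3+3\eta(3\tau)^3$. Hence
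\[
\partial_{\overline\tau}\wh W=v^{-\frac12}\big(\overline{g_1}\cD+(\overline{g_2}t_2+\overline{g_3}s_2)\partial_y\big)\wh W-\frac{iQ}{8\pi v^2}.
\]
The operators $\cD$, $t_2\partial_y$, $s_2\partial_y$ raise $r(\fm)$ by one, and the monomials of $Q$ have $r(\fm)=1$. By induction, $\wh c_\fm$ has depth at most $r:=r(\fm)$.

The lower bound is clear if $r=0$, and also for $t_3^2$ and $s_3^2$ because of the term $\frac1v$. Every other $\fm$ occurs when the substitution defining $\wh W$ is applied to one of $y^3,yt_4,ys_4,zt_5,yzt_3,yzs_3$. So $\wh c_\fm$ is a polynomial of degree $r$ in the $R_j$. Its top part is a single monomial times a nonzero multiple of one of the six coefficients above.

Suppose that the depth were less than $r$. By induction on the depth, every function of finite depth extends holomorphically to $(\tau,\tau')\in\mathbb H^2$, where $\tau'=-\overline\tau$. Fix $\tau$ at which the top coefficient is nonzero. Let $\mathbb K$ be the differential field in $\tau'$ generated by $\sqrt{\tau+\tau'}$ and the holomorphic modular forms. Then $\wh c_\fm$ is a linear combination of iterated integrals of length less than $r$ of elements of $\mathbb K$. Take a Picard-Vessiot extension containing these and the $R_j$. Each element $\sigma$ of its Galois group changes an iterated integral by shorter ones, so $(\sigma-1)^r\wh c_\fm=0$.

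On the other hand, $R_j\notin\mathbb K$. Indeed, elements of $\mathbb K$ have formal Fourier expansions with coefficients in $\C(\sqrt{\tau+\tau'})$. The leading term of $g_j$ would then give an elementary antiderivative of some $e^{2\pi i\nu\tau'}/\sqrt{\tau+\tau'}$ with $\nu>0$, contradicting Liouville's theorem on the error function. So the three homomorphisms $\sigma\mapsto\sigma R_j-R_j\in\C$ are nontrivial, and some $\sigma$ lies in none of their kernels. For this $\sigma$ we have $(\sigma-1)^r\wh c_\fm\ne0$, a contradiction.

(2) Let $h_1,h_2,h_3$ be $c_{y^2z^2}$, $c_{y^2t_2}$, $c_{y^2s_2}$ divided by $3c_{y^3}$. The same quotients for $\wh W$ are $\wh h_j=h_j+R_j$, and they have weight $\frac12$. The operator $\wh H:=\wh h_1\cD+(\wh h_2t_2+\wh h_3s_2)\partial_y$ is the only one of this shape for which $e^{-\wh H}\wh W$ has no terms $y^2z^2$, $y^2t_2$, $y^2s_2$. The substitutions of Theorem \ref{main} preserve this characterization, so $e^{-\wh H}\wh W$ obeys both laws. So does $(E_2-\frac3{\pi v})Q$, and hence also
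\[
W^\circ:=e^{-\wh H}\wh W+\frac1{12}\left(E_2-\frac3{\pi v}\right)Q=e^{-h_1\cD-(h_2t_2+h_3s_2)\partial_y}W+\frac1{12}E_2Q .
\]
The right-hand side is holomorphic, with finitely many negative powers of $q$.
\end{proof}

\begin{remark}
Theorem \ref{second} leads to closed formulas. Let all bulk variables except $t_1$ vanish. By Theorem \ref{nef}, we have $W^\circ\equiv\sum_{k=0}^8\frac{m_k}{k!}\cD^k(\frac13y^3)$, with $m_0=-3i\eta^3$ and $m_1=0$. For $k\ge2$, the product $m_0^{k-1}m_k$ is a holomorphic modular form of weight $2k$ on $\mathrm{SL}_2(\Z)$. Its constant term is $(1-k)4^{-k}$, because $c_{y^2z^2}=-\frac14+O(q)$. Thus
\[
m_k=(1-k)\,4^{-k}\left(-3i\eta^3\right)^{1-k}E_{2k}\qquad(k=2,3,4,5,7).
\]
At $t_1=0$ only $k\le3$ survives, giving a cubic with invariant $j(\tau)$, as predicted in \cite{CHKL}.
\end{remark}

\end{document}
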